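# Deciding Whether a Finite Automaton Is Prime Is EXPSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic finite automaton is *composite* if its language is an intersection of languages of automata smaller than its minimal automaton, and *prime* otherwise. Kupferman and Mosheiff showed that primality can be decided in exponential space and left its complexity open. The best lower bound known to us is NP-hardness. We prove that the problem is EXPSPACE-complete, already over a binary alphabet. Each factor can be viewed as a sequential decomposition of a relation through a small intermediate domain, in the sense of Fried, Legay, Ouaknine and Vardi. The proof also shows that a decomposition may need exponentially many factors, and that a shortest witness of primality may be doubly exponentially long. Finally, we show that hints make the problem much easier: checking a proposed witness is coNP-complete.

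## 1. Introduction

A common way to simplify a specification is to write it as a conjunction of smaller ones, which can then be checked separately. For specifications given by deterministic finite automata (DFAs), Kupferman and Mosheiff [KM15] made this precise. A DFA is *composite* if its language is an intersection of languages of DFAs with fewer states than its minimal DFA. Otherwise it is *prime*. They showed that deciding primality is NL-hard and in EXPSPACE, and left the gap open. Efficient algorithms have since been found for several classes of automata, and Spenner [Spe26] raised the general lower bound to NP-hardness. We close the gap by showing that exponential space is necessary.

The problem is related to the work of Fried, Legay, Ouaknine and Vardi [FLOV22] on writing a relation as a composition $R_1\circ R_2$ through a small intermediate domain. They observe that once $R_1$ is fixed, there is a largest admissible $R_2$. A DFA is a decomposition of this kind: $R_1$ maps a prefix to a state, and $R_2$ relates a state to the suffixes accepted from it. The largest admissible $R_2$ therefore tells us what each state of a factor is allowed to do.

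The difficulty in proving a lower bound is that *every* smaller DFA is a potential factor. We control all of them by making the intermediate domain exactly one element too small. From a nondeterministic automaton $\mathcal N$ we build a DFA that contains the states of $\mathcal N$ and has a distinguished looping state $z$. A factor that handles our test words must devote a separate state to every state other than $z$. While the DFA waits in $z$, the factor must therefore reuse the states it devoted to $\mathcal N$, and the largest admissible $R_2$ forces it to follow transitions of $\mathcal N$. Since the factor is deterministic, it resolves each choice of $\mathcal N$ in one fixed way. There are exponentially many ways to do so, and together they can check a computation that uses exponential space.

We also consider the problem with a hint, as [FLOV22] do for relations. Table 1 summarizes the results.

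| Information supplied | Complexity |
|---|---|
| None | EXPSPACE-complete, even for two letters |
| Transition tables of the factors | in PSPACE |
| A candidate witness of primality | coNP-complete |

*Table 1. Decomposing a DFA with and without hints.*

## 2. Related work

Primality of DFAs, primality witnesses and the width of a decomposition were introduced in [KM15], and the EXPSPACE upper bound is theirs. Later work treated special classes. The problem is in LOGSPACE for unary DFAs [JKM20]. It is in NP for permutation DFAs and in NL for commutative permutation DFAs [JMW21]. It is NL-complete for finite languages [Spe23], and in NL for automata that recognize ideals [BHJ26].

The closest work is Spenner's NP-hardness proof [Spe26]. It uses automata that are acyclic apart from an accepting and a rejecting sink, and it analyzes the words that visit as many states as possible. Our automata have this shape with one additional looping state, and we also concentrate on words that visit every state. The new step is to show that the factors that handle such words behave like the prunings of an arbitrary nondeterministic automaton.

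Several of our tools are standard. The sets of states through which we compute the largest relation of [FLOV22] are the classical set systems of machine decomposition [HS66]. Our state count is a fooling-set argument [Bir92]. Whether a single pruning preserves the language of an automaton is studied in [AKL10], whereas we ask about all prunings together. Checking an exponentially wide tiling with one small automaton per column is a familiar technique. Barceló, Reutter and Libkin [BRL13] obtain related EXPSPACE lower bounds for regular expressions with parameters.

The problems studied in [FLOV22] concern relations, and primality of automata is not among them.

## 3. Preliminaries

### 3.1 Relations

For $R_1\subseteq X\times B$ and $R_2\subseteq B\times Y$, the composition $R_1\circ R_2$ consists of the pairs $(x,y)$ such that $(x,b)\in R_1$ and $(b,y)\in R_2$ for some $b$. We call $B$ the *intermediate domain*. Given $R\subseteq X\times Y$ and $R_1$, put

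$$R_2'=\{(b,y)\mid (x,y)\in R\text{ for every }x\text{ with }(x,b)\in R_1\}.$$

Then $R_1\circ R_2\subseteq R$ if and only if $R_2\subseteq R_2'$. This is part of the *maximum property* of [FLOV22, Section 6].

### 3.2 Automata

All DFAs are complete. We write $q\cdot w$ for the state reached from $q$ on the word $w$, and extend this notation to sets of states. A state is *live* if some word is accepted from it, and *dead* otherwise. A *sink* is a state that every letter fixes. The *index* of a DFA $\mathcal A$ is the number of states of the minimal DFA for $L(\mathcal A)$.

An NFA is a tuple $\mathcal N=(\Gamma,C,I,\Delta,F)$ with alphabet $\Gamma$, states $C$, initial states $I$, transition function $\Delta:C\times\Gamma\to2^C$ and accepting states $F$. We always assume that $I$ and all the sets $\Delta(c,a)$ are nonempty, and that $|C|\ge2$.

### 3.3 Tilings

An instance of *exponential corridor tiling* consists of a finite set $T$ of tiles, relations $H,V\subseteq T\times T$, tiles $t_{\rm in},t_{\rm fin}\in T$, and a number $m\ge1$ in unary. An *array* is a map

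$$\tau:\{0,\dots,2^m-1\}\times\{0,\dots,k-1\}\to T,\qquad k\ge1.$$

It is a *solution* if the following conditions hold wherever the terms are defined:

- $\tau(0,0)=t_{\rm in}$ and $\tau(2^m-1,k-1)=t_{\rm fin}$;
- $(\tau(i,j),\tau(i+1,j))\in H$;
- $(\tau(i,j),\tau(i,j+1))\in V$.

Deciding whether an instance has a solution is EXPSPACE-complete [vEB97, CDLV02]. This is the only external hardness result that our main theorem uses.

## 4. Problem definition

**Problem 4.1** (DFA primality). Given a DFA $\mathcal A$, decide whether it is *prime*, that is, whether there are no DFAs $\mathcal A_1,\dots,\mathcal A_t$, each with fewer states than the index of $\mathcal A$, such that $L(\mathcal A)=\bigcap_i L(\mathcal A_i)$. If such *factors* exist, the least possible $t$ is the *width* of $\mathcal A$.

It is more convenient to work with unions.

**Definition 4.2.** A *part* of a DFA $\mathcal A$ is a DFA $\mathcal B$ that has fewer states than the index of $\mathcal A$ and satisfies $L(\mathcal B)\subseteq L(\mathcal A)$. A *cover* of $\mathcal A$ is a finite family of parts whose languages have union $L(\mathcal A)$. A *witness* for $\mathcal A$ is a word of $L(\mathcal A)$ that no part accepts.

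Let $\overline{\mathcal A}$ be obtained from $\mathcal A$ by exchanging accepting and rejecting states. There are finitely many parts up to renaming of states, so $\mathcal A$ has a cover if and only if it has no witness. By De Morgan's law, **$\overline{\mathcal A}$ is prime if and only if $\mathcal A$ has a witness**. Otherwise the width of $\overline{\mathcal A}$ is the least size of a cover of $\mathcal A$. The witnesses for $\mathcal A$ are what [KM15] call the primality witnesses of $\overline{\mathcal A}$.

**Example 4.3.** The unary words whose length is not divisible by $6$ are covered by a part with two states and a part with three states. For lengths not divisible by $4$, the word $aa$ is a witness. Indeed, after two letters a unary DFA with at most three states is on a cycle of length at most three. If it accepts $aa$, it therefore accepts $a^8$.

We now view parts as sequential decompositions. Let $\mathcal A$ and $\mathcal B$ be DFAs over the same alphabet, with initial states $q_0$ and $b_0$. Put

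$$R=\{(u,v)\mid uv\in L(\mathcal A)\},\qquad R_1=\{(u,b)\mid b_0\cdot u=b\},$$

and let $R_2$ relate each state of $\mathcal B$ to the words accepted from it. Then $L(\mathcal B)\subseteq L(\mathcal A)$ says exactly that $R_1\circ R_2\subseteq R$. For a state $b$ of $\mathcal B$, let

$$S_b=\{q_0\cdot u\mid b_0\cdot u=b\}.$$

The largest relation $R'_2$ relates $b$ to the words that $\mathcal A$ accepts from every state in $S_b$. The maximum property takes the following form.

**Lemma 4.4.**

1. $S_b\cdot a\subseteq S_{b\cdot a}$ for every letter $a$.
2. If $L(\mathcal B)\subseteq L(\mathcal A)$, then every word accepted from $b$ is accepted from every state in $S_b$.
3. $L(\mathcal B)\subseteq L(\mathcal A)$ if and only if, for every accepting $b$, all states in $S_b$ are accepting.

*Proof.* Let $q\in S_b$, and let $u$ lead $\mathcal A$ to $q$ and $\mathcal B$ to $b$. The word $ua$ proves (1). If $v$ is accepted from $b$, then $uv\in L(\mathcal B)\subseteq L(\mathcal A)$, which proves (2). Taking $v$ empty gives one direction of (3). The other direction holds because $q_0\cdot w\in S_{b_0\cdot w}$ for every $w$. ∎

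**Claim 4.5** ([KM15]). DFA primality is in EXPSPACE.

*Proof.* Up to renaming there are exponentially many parts, and they can be listed using Lemma 4.4(3). Guess a witness letter by letter, storing the current state of the given automaton and of every part. Savitch's theorem removes the nondeterminism. ∎

## 5. Primality is hard

This section proves our main result.

**Theorem 5.1.** DFA primality is EXPSPACE-complete under polynomial-time reductions. It is EXPSPACE-hard for each of the following classes of minimal DFAs:

1. DFAs whose only cycles are self-loops on two sinks and on one further state;
2. DFAs over a two-letter alphabet.

We first show that a problem about NFAs is EXPSPACE-hard. We then reduce it to primality, and finally reduce the alphabet.

### 5.1 Pruned automata

**Definition 5.2.** A *pruning* of an NFA $\mathcal N=(\Gamma,C,I,\Delta,F)$ is a DFA $(\Gamma,C,c_0,\delta,F)$ with $c_0\in I$ and $\delta(c,a)\in\Delta(c,a)$ for all $c$ and $a$. A word of $\Gamma^*$ *escapes* $\mathcal N$ if no pruning accepts it.

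A word may escape even though $\mathcal N$ accepts it, because a pruning must repeat its choice whenever it reads the same letter in the same state.

Fix an instance of exponential corridor tiling, and let

$$\Gamma=T\cup\{0,1,\#,e_0,e_1,\dagger\}.$$

Write $\mathrm{bin}(i)$ for the $m$-bit expansion of $i$, least significant bit first. Position $(i,j)$ of an array $\tau$ is encoded by the *cell*

$$\tau(i,j)\;\#\;\mathrm{bin}(i)\;e_{j\bmod2},$$

whose *address* is $i$. A row is encoded by its cells in order, followed by $\dagger$. The *code* of $\tau$ is the concatenation of its rows in order.

**Theorem 5.3.** From an instance of exponential corridor tiling one can construct in polynomial time an NFA whose escaping words are exactly the codes of the solutions.

*Proof.* The NFA is a disjoint union of components, each with one initial state. A pruning stays in the component of the initial state that it selects.

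**Deterministic components.** Let $\mathcal D_0$ be a DFA that checks the following:

- the word belongs to $\big((T\,\#\,\{0,1\}^m\{e_0,e_1\})^+\dagger\big)^+$;
- the cells of row $j$ end in $e_{j\bmod2}$, where rows are numbered from $0$;
- each row begins with address $0$, and a cell is last in its row exactly when its address is $2^m-1$;
- the first tile is $t_{\rm in}$, the last tile is $t_{\rm fin}$, and consecutive tiles in a row satisfy $H$.

For $1\le i\le m$, let $\mathcal D_i$ check the following on words of this shape: between consecutive cells of a row, address bit $i$ changes exactly when bits $1,\dots,i-1$ of the earlier cell are all $1$.

Each of these DFAs stores a position within a cell, at most one tile and a constant number of bits, so it has polynomial size. A word is accepted by all of them if and only if it is the code of an array that satisfies the corner and horizontal conditions. We take their complements as components.

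**Nondeterministic components.** For each $(t,t')\in(T\times T)\setminus V$ and each $\pi\in\{0,1\}$ we add a component that looks for $t$ in a row of parity $\pi$ and for $t'$ in the same column of the next row. Its states are

$$\mathsf{seek}_1,\ \mathsf{seek}_2,\ \mathsf{idle},\ \mathsf{armed},\ \mathsf{entry},\ \mathsf{hit},\ \mathsf{miss},\ \mathsf{found},$$

together with the pairs $(i,\beta)$ for $1\le i\le m$ and $\beta\in\{0,1\}$. Only $\mathsf{found}$ is accepting. The initial state is $\mathsf{seek}_1$ if $\pi=0$, and $\mathsf{idle}$ if $\pi=1$. The transitions are listed below. A state loops on every letter not listed for it.

| State | Transitions |
|---|---|
| $\mathsf{seek}_1$ | on $t$ to $\mathsf{entry}$; on $\dagger$ to $\mathsf{idle}$ |
| $\mathsf{seek}_2$ | on $t'$ to $\mathsf{entry}$; on $\dagger$ to $\mathsf{seek}_1$ |
| $\mathsf{idle}$ | on $\dagger$ to $\mathsf{seek}_1$ |
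| $\mathsf{armed}$ | on $\dagger$ to $\mathsf{seek}_2$ |
| $\mathsf{entry}$ | on $\#$ to $(1,0)$ or $(1,1)$ |
| $(i,\beta)$, $i<m$ | on $\beta$ to $(i+1,0)$ or $(i+1,1)$; on $1-\beta$ to $\mathsf{miss}$ |
| $(m,\beta)$ | on $\beta$ to $\mathsf{hit}$; on $1-\beta$ to $\mathsf{miss}$ |
| $\mathsf{hit}$ | on $e_\pi$ to $\mathsf{armed}$; on $e_{1-\pi}$ to $\mathsf{found}$ |
| $\mathsf{miss}$ | on $e_\pi$ to $\mathsf{seek}_1$; on $e_{1-\pi}$ to $\mathsf{seek}_2$ |

A pruning of this component selects a path $\mathsf{entry},(1,\beta_1),\dots,(m,\beta_m)$, and hence an address $\alpha$ with $\mathrm{bin}(\alpha)=\beta_1\cdots\beta_m$. From $\mathsf{entry}$, the word $\#\,\mathrm{bin}(i)$ leads to $\mathsf{hit}$ if $i=\alpha$, and to $\mathsf{miss}$ otherwise. Every address is selected by some pruning. Both searches pass through $\mathsf{entry}$, so they use the same address.

Run this pruning on the code of an array $\tau$. We claim that, unless it has already reached $\mathsf{found}$, it starts every row of parity $\pi$ in $\mathsf{seek}_1$. This holds for the first such row by the choice of initial state. Suppose that it holds for row $j$.

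- If $\tau(\alpha,j)\ne t$, the pruning reaches the end of row $j$ in $\mathsf{seek}_1$ and spends row $j+1$ in $\mathsf{idle}$.
- If $\tau(\alpha,j)=t$, it reaches the end of row $j$ in $\mathsf{armed}$ and starts row $j+1$ in $\mathsf{seek}_2$. It then reaches $\mathsf{found}$ if $\tau(\alpha,j+1)=t'$. Otherwise it reaches the end of that row in $\mathsf{seek}_2$.

Unless $\mathsf{found}$ was reached, the next $\dagger$ leads to $\mathsf{seek}_1$, which proves the claim. So the pruning accepts exactly when $\tau(\alpha,j)=t$ and $\tau(\alpha,j+1)=t'$ for some $j\equiv\pi\pmod2$.

It follows that a word is rejected by all prunings of all components exactly when it is the code of an array that satisfies the corner, horizontal and vertical conditions. ∎

### 5.2 From prunings to primality

Fix an NFA $\mathcal N=(\Gamma,C,I,\Delta,F)$. Add a *reset letter* $\rhd$, with $\Delta(c,\rhd)=I$ for every $c$, and put $\Gamma'=\Gamma\cup\{\rhd\}$. For $x\in\Gamma'^*$, let $\mathrm{tail}(x)$ be the longest suffix of $x$ that contains no $\rhd$. Prunings and escaping words continue to refer to the original NFA over $\Gamma$.

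We construct a DFA $\mathcal A_{\mathcal N}$. Let $P=C\times\Gamma'$. We call the elements of $P$ *requests*, and for $r=(c,a)$ we write $\Delta(r)=\Delta(c,a)$. The set of states is

$$Q=C\cup P\cup\{z,y,\top,\bot\},\qquad n=|Q|.$$

List $C\cup P$ as $h_1,\dots,h_s$, with the elements of $C$ first. Choose the list so that the first request does not have the last element of $C$ as its first coordinate. This is possible because $|C|\ge2$. Extend the list by

$$h_{s+1}=z,\qquad h_{s+2}=y,\qquad h_{s+3}=\top,$$

and write $h^+$ for the successor of $h$ in the list.

The alphabet $\Sigma$ consists of $\Gamma'$, a letter $\lhd$, and a private letter $\ell_h$ for each $h\in C\cup P\cup\{y\}$. The initial state is $h_1$. The states $\top$ and $\bot$ are sinks, and $\top$ is the only accepting state. The remaining transitions are in the table below. Every transition not listed leads to $\bot$.

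| State | On $a\in\Gamma'$ | On $\lhd$ | On private letters |
|---|---|---|---|
| $c\in C$ | $(c,a)$ | $y$, if $c\in F$ | $c\cdot\ell_c=c^+$ |
| $r\in P$ | $\top$ | $\top$ | $r\cdot\ell_r=r^+$, and $r\cdot\ell_c=\top$ for $c\in\Delta(r)$ |
| $z$ | $z$ | $y$ | $z\cdot\ell_c=\top$ for all $c\in C$ |
| $y$ | – | – | $y\cdot\ell_y=\top$ |

The automaton has $O(|C|\,|\Gamma|)$ states and letters, and can be built in polynomial time. Its only cycles are the self-loops on $z$, $\top$ and $\bot$. The word

$$\theta=\ell_{h_1}\cdots\ell_{h_s}$$

leads from the initial state through all of $C\cup P$ to $z$.

For $h\in C\cup P\cup\{y\}$, let $U_h$ be the set of states that $\ell_h$ does not send to $\bot$. Put also $U_\top=\{\top\}$. From the table,

$$U_c=\{c,z,\top\}\cup\{r\in P\mid c\in\Delta(r)\}\quad(c\in C),\qquad U_h=\{h,\top\}\quad(h\in P\cup\{y\}).\tag{1}$$

These sets will bound the sets $S_b$ of Lemma 4.4 in both directions of the reduction.

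**Claim 5.4.** $\mathcal A_{\mathcal N}$ is minimal. The accepted words whose runs visit every state other than $\bot$ are exactly the words in $\theta\,\Gamma'^*\lhd\ell_y\,\Sigma^*$.

*Proof.* Every state is reachable, $\bot$ is the only dead state, and $\top$ is the only accepting state. Consider the other states. For $h\in P\cup\{y\}$, the letter $\ell_h$ sends $h$ to a live state and all the others to $\bot$. For distinct $c,c'\in C$, the letter $\ell_c$ sends $c$ to a live state and $c'$ to $\bot$. Finally, $c\cdot\ell_c\neq\top=z\cdot\ell_c$. So no two states are equivalent.

No transition moves backwards in the list $h_1,\dots,h_{s+3}$. A run that visits the whole list must therefore move from each state to its successor. By the choice of the list, the only letter that does so is $\ell_h$ for $h\in C\cup P\cup\{y\}$, and $\lhd$ for $z$. The only loops available are those on $z$ and $\top$. ∎

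We first show how to build parts.

**Lemma 5.5.** Every word of $L(\mathcal A_{\mathcal N})$ that is not of the form $\theta x\lhd\ell_y v$, with $x\in\Gamma'^*$ and $v\in\Sigma^*$, is accepted by a part. A word of this form is accepted by a part whenever $\mathrm{tail}(x)$ does not escape $\mathcal N$.

*Proof.* By Claim 5.4, the run on a word of the first kind avoids some state $q\notin\{h_1,\top,\bot\}$. Delete $q$ and redirect its incoming transitions to $\bot$. The result is a part that accepts the word.

Now let a pruning with initial state $c_0$ and transition function $\delta$ accept $\mathrm{tail}(x)$. Extend $\delta$ by $\delta(c,\rhd)=c_0$. Define a DFA $\mathcal B$ on the states $Q\setminus\{z\}$, with initial state $h_1$, sinks $\top$ and $\bot$, and only $\top$ accepting. Its transitions are

$$
\begin{aligned}
h_i\cdot\ell_{h_i}&=h_{i+1}\quad(i<s), & h_s\cdot\ell_{h_s}&=c_0,\\
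c\cdot a&=\delta(c,a)\quad(c\in C,\ a\in\Gamma'), & c\cdot\lhd&=y\quad(c\in F),\\
y\cdot\ell_y&=\top,
\end{aligned}
$$

and all other transitions lead to $\bot$.

After $\theta$, the automaton $\mathcal B$ is in $c_0$, and it returns to $c_0$ at each $\rhd$ in $x$. After $\theta x$ it is therefore in $F$, so it accepts $\theta x\lhd\ell_y v$. It has $n-1$ states. It remains to show that $L(\mathcal B)\subseteq L(\mathcal A_{\mathcal N})$.

We check that whenever $\mathcal B$ moves from $b$ to $b'\ne\bot$ on a letter, that letter maps $U_b$ into $U_{b'}$ in $\mathcal A_{\mathcal N}$. By (1) and the transition table:

- For $i<s$, the letter $\ell_{h_i}$ maps $U_{h_i}$ into $\{h_{i+1},\top\}\subseteq U_{h_{i+1}}$.
- The letter $\ell_{h_s}$ maps $U_{h_s}$ into $\{z,\top\}\subseteq U_{c_0}$.
- A letter $a\in\Gamma'$ maps $U_c$ into $\{(c,a),z,\top\}$. This set is contained in $U_{\delta(c,a)}$, because $\delta(c,a)\in\Delta(c,a)$.
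- For $c\in F$, the letter $\lhd$ maps $U_c$ into $\{y,\top\}=U_y$.
- The letter $\ell_y$ maps $U_y$ into $U_\top$, and every letter maps $U_\top$ into itself.

Since $h_1\in U_{h_1}$, induction on the length of the input gives $S_b\subseteq U_b$ for every $b\neq\bot$. In particular $S_\top\subseteq\{\top\}$, and Lemma 4.4(3) gives the inclusion. ∎

The next lemma is the core of the proof. It applies to arbitrary parts, with no assumption on their structure. For $x\in\Gamma^*$, define the test word

$$w_x=\theta\rhd x\lhd\ell_y\in L(\mathcal A_{\mathcal N}).$$

**Lemma 5.6.** For every part $\mathcal B$ of $\mathcal A_{\mathcal N}$ there is a pruning of $\mathcal N$ that accepts every $x\in\Gamma^*$ with $w_x\in L(\mathcal B)$.

*Proof.* If $\mathcal B$ accepts no test word, any pruning will do. Suppose that it accepts $w_x$.

**The states of $\mathcal B$.** Each private letter occurs exactly once in $w_x$. Let $b_h$ be the state from which $\mathcal B$ reads $\ell_h$, and let $b_\top$ be the state in which its run ends. All these states are live. We claim that

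$$h\in S_{b_h}\subseteq U_h\qquad\text{for all }h\in C\cup P\cup\{y,\top\}.\tag{2}$$

The membership holds because $\mathcal A_{\mathcal N}$ is in $h$ at the same point of $w_x$. By Lemma 4.4(2), the rest of $w_x$ is accepted from every state in $S_{b_h}$. For $h\ne\top$ this suffix begins with $\ell_h$, and for $h=\top$ it is empty. In both cases the inclusion follows.

By (1), any two distinct $h,h'\in C\cup P\cup\{y,\top\}$ satisfy $h\notin U_{h'}$ or $h'\notin U_h$. So (2) shows that the $n-2$ states $b_h$ are pairwise distinct. Moreover, $\mathcal B$ has a dead state: by Lemma 4.4(2), any word that leads $\mathcal A_{\mathcal N}$ to $\bot$ leads $\mathcal B$ to one. Since $\mathcal B$ has at most $n-1$ states, *the states $b_h$ are all of its live states*.

**The run on $\rhd x$.** After $\theta u$, where $u$ is any prefix of $\rhd x$, the automaton $\mathcal A_{\mathcal N}$ is in $z$, and $\mathcal B$ is in a live state $b_h$. Then $z\in S_{b_h}\subseteq U_h$, so $h\in C$ by (1). Thus $\mathcal B$ reads $\rhd x$ within the set $\{b_c\mid c\in C\}$.

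Suppose that $b_c\cdot a=b_{c'}$, where $c,c'\in C$ and $a\in\Gamma'$. Since $c\in S_{b_c}$, Lemma 4.4(1) and (2) give $(c,a)\in S_{b_{c'}}\subseteq U_{c'}$. By (1), we obtain

$$b_c\cdot a=b_{c'}\ \Longrightarrow\ c'\in\Delta(c,a).\tag{3}$$

**The pruning.** Let $b_{c_0}$ be the state of $\mathcal B$ after $\theta\rhd$. Applying (3) with $a=\rhd$ shows that $c_0\in I$. For $c\in C$ and $a\in\Gamma$, put $\delta(c,a)=c'$ if $b_c\cdot a=b_{c'}$ for some $c'\in C$. If there is no such $c'$, let $\delta(c,a)$ be a fixed element of $\Delta(c,a)$. By (3), this defines a pruning. It does not depend on $x$, since $b_{c_0}$ and the states $b_c$ are reached on prefixes of $\theta\rhd$.

If the pruning ends in $c$ on the word $x$, then $\mathcal B$ is in $b_c$ after $\theta\rhd x$. From there $\mathcal B$ accepts $\lhd\ell_y$. As $c\in S_{b_c}$, the automaton $\mathcal A_{\mathcal N}$ accepts $\lhd\ell_y$ from $c$. This is possible only if $c\in F$. So the pruning accepts $x$. ∎

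**Theorem 5.7.** For every NFA $\mathcal N$:

1. For $x\in\Gamma^*$, the word $w_x$ is a witness for $\mathcal A_{\mathcal N}$ if and only if $x$ escapes $\mathcal N$.
2. Every witness for $\mathcal A_{\mathcal N}$ contains an escaping word as a contiguous subword.
3. If $\mathcal A_{\mathcal N}$ has a cover by $t$ parts, then there are $t$ prunings whose languages have union $\Gamma^*$.

In particular, $\overline{\mathcal A_{\mathcal N}}$ is prime if and only if some word escapes $\mathcal N$.

*Proof.* If $x$ escapes, then no part accepts $w_x$, by Lemma 5.6. If it does not escape, then some part accepts $w_x$, by Lemma 5.5. This proves (1). By Lemma 5.5, every witness has the form $\theta x\lhd\ell_yv$ with $\mathrm{tail}(x)$ escaping, which proves (2). For (3), note that every test word is accepted by a member of the cover, and apply Lemma 5.6 to each member. ∎

Theorems 5.3 and 5.7 prove hardness for the first class in Theorem 5.1.

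### 5.3 Two letters suffice

Encoding letters in binary introduces intermediate states, and a part might save some of them and use them as extra memory. We prevent this with a padding word that passes through all the intermediate states of a block. A part can then benefit only by saving a whole block.

**Theorem 5.8.** Let $\mathcal A$ be a minimal DFA over $d$ letters, with $N\ge1$ live states and a dead state. One can construct in polynomial time a minimal DFA $\widehat{\mathcal A}$ over $\{0,1\}$, with $N(d+1)+1$ states, such that:

1. for every $t$, $\mathcal A$ has a cover by at most $t$ parts if and only if $\widehat{\mathcal A}$ does;
2. every witness for $\widehat{\mathcal A}$ is at least as long as some witness for $\mathcal A$.

*Proof.* Let the letters be $a_0,\dots,a_{d-1}$. Encode $a_j$ by $1^j0$, and let $\nu=1^d0$ be the padding word. Every word of $\{1^j0\mid0\le j\le d\}^*$ has a unique *decoding*, in which the blocks $\nu$ are ignored.

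For any DFA $\mathcal B$ over the original alphabet, define $\widehat{\mathcal B}$ as follows. Its states are a rejecting sink $\bot$ and the pairs $(q,j)$, where $q$ is live in $\mathcal B$ and $0\le j\le d$. Read $(q,0)$ as $\bot$ when $q$ is dead. For $j<d$, put

$$(q,j)\cdot1=(q,j+1),\qquad(q,j)\cdot0=(q\cdot a_j,0),$$

and put

$$(q,d)\cdot1=\bot,\qquad(q,d)\cdot0=(q,0).$$

The initial and accepting states are the pairs $(q,0)$ with $q$ initial and accepting, respectively. Then $\widehat{\mathcal B}$ accepts exactly the words that have a decoding in $L(\mathcal B)$. In particular, it accepts no word containing $1^{d+1}$.

**Minimality of $\widehat{\mathcal A}$.** All states are reachable. The word $1^{d-j}0$ sends $(q,j)$ to the live state $(q,0)$, and sends $(q',j')$ to $\bot$ when $j'>j$. So all pairs are live, and pairs with different second coordinates are inequivalent. If $q\ne q'$, the same word sends $(q,j)$ and $(q',j)$ to $(q,0)$ and $(q',0)$. These are inequivalent because $\mathcal A$ is minimal.

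**From $\mathcal A$ to $\widehat{\mathcal A}$.** A part $\mathcal B$ of $\mathcal A$ has at most $N$ states. One of them is dead, by Lemma 4.4(2). So $\widehat{\mathcal B}$ has at most $(N-1)(d+1)+1$ states and is a part of $\widehat{\mathcal A}$. A cover of $\mathcal A$ therefore gives a cover of $\widehat{\mathcal A}$. For the same reason, the decoding of a witness for $\widehat{\mathcal A}$ is a witness for $\mathcal A$, which proves (2).

**From $\widehat{\mathcal A}$ to $\mathcal A$.** Let $\mathcal E$ be a part of $\widehat{\mathcal A}$, so that it has at most $M=N(d+1)$ states. Put $e=M!$. Then $\nu^e$ acts idempotently on the states of $\mathcal E$. For $w=a_{j_1}\cdots a_{j_k}$, let

$$\mathrm{pad}(w)=\nu^e\,1^{j_1}0\,\nu^e\cdots1^{j_k}0\,\nu^e .$$

Let $X$ be the set of live states of $\mathcal E$ that are reached on words of the form $\mathrm{pad}(w)$. Every $b\in X$ satisfies $b\cdot\nu^e=b$.

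Define a DFA $\mathcal E'$ whose states are $X$ and one rejecting sink, which stands for all dead states of $\mathcal E$. Its initial state is the state that $\mathcal E$ reaches on $\nu^e$. The letter $a_j$ acts as $1^j0\,\nu^e$, and acceptance is inherited from $\mathcal E$. Then

$$L(\mathcal E')=\{w\mid\mathrm{pad}(w)\in L(\mathcal E)\}\subseteq L(\mathcal A).$$

We claim that the states $b\cdot1^j$, for $b\in X$ and $0\le j\le d$, are live and pairwise distinct. They are live because $b\cdot\nu^e=b$. Suppose that $b\cdot1^j=b'\cdot1^{j'}$ with $j\le j'$. Reading $1^{d-j}0$ gives

$$b\cdot\nu=b'\cdot1^{d+j'-j}0.$$

The left side is live. If $j<j'$, the right side is reached on a word containing $1^{d+1}$, and is therefore dead. Hence $j=j'$ and $b\cdot\nu=b'\cdot\nu$. It follows that $b=b\cdot\nu^e=b'\cdot\nu^e=b'$, which proves the claim.

The state of $\mathcal E$ reached on $1^{d+1}$ is dead. The claim therefore gives $|X|(d+1)\le M-1$, that is, $|X|\le N-1$. So $\mathcal E'$ has at most $N$ states and is a part of $\mathcal A$.

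Finally, $w\in L(\mathcal A)$ implies $\mathrm{pad}(w)\in L(\widehat{\mathcal A})$. Replacing each $\mathcal E$ by $\mathcal E'$ thus turns a cover of $\widehat{\mathcal A}$ into a cover of $\mathcal A$. ∎

*Proof of Theorem 5.1.* The upper bound is Claim 4.5. Given a tiling instance, construct $\mathcal N$ by Theorem 5.3. By Theorem 5.7, the instance has a solution if and only if $\overline{\mathcal A_{\mathcal N}}$ is prime, and this automaton belongs to the first class. By Claim 5.4, $\mathcal A_{\mathcal N}$ satisfies the hypotheses of Theorem 5.8. So the instance has a solution if and only if the complement of $\widehat{\mathcal A_{\mathcal N}}$ is prime, and this automaton belongs to the second class. ∎

### 5.4 Large decompositions and long witnesses

The algorithm of Claim 4.5 considers exponentially many factors and searches through words of doubly exponential length. Both quantities really occur.

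**Corollary 5.9.** For every $m\ge1$ there is a composite DFA with $O(m)$ states and letters whose width is at least $2^m$. There is also one over two letters with $O(m^2)$ states.

*Proof.* Take an NFA over $\{0,1\}$ with states $(i,\beta)$, for $1\le i\le m$ and $\beta\in\{0,1\}$, and two sinks $\mathsf{hit}$ and $\mathsf{miss}$. The transitions from $(i,\beta)$ are those in the proof of Theorem 5.3. The initial states are $(1,0)$ and $(1,1)$, and all states except $\mathsf{miss}$ are accepting.

No word escapes, since a pruning can select the first $m$ letters of the word, as far as they exist. On the other hand, each pruning accepts exactly one word of length $m$. By Theorem 5.7, $\mathcal A_{\mathcal N}$ has a cover, and every cover has at least $2^m$ members. Apply Theorem 5.8 for the binary version, and take complements. ∎

**Corollary 5.10.** For every $m\ge1$ there is a prime DFA over two letters, of size polynomial in $m$, all of whose primality witnesses have length at least $2^{2^m}$.

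*Proof.* We use tiles that implement a counter. A tile is a tuple $(\beta,\kappa,\lambda,\varphi)\in\{0,1\}^4$, consisting of a bit, a carry, a mark for the first column and a mark for the first row. We require that $\lambda=1$ implies $\kappa=1$, and that $\varphi=1$ implies $\beta=0$. With primes denoting the second tile of a pair, let

$$H:\ \kappa'=\beta\kappa,\ \lambda'=0,\ \varphi'=\varphi;\qquad V:\ \beta'=\beta\oplus\kappa,\ \lambda'=\lambda,\ \varphi'=0.$$

Put $t_{\rm in}=(0,1,1,1)$ and $t_{\rm fin}=(1,1,0,0)$.

In a solution, the first row holds $0$ and every row receives a carry in its first column. So row $j$ holds $j$ modulo $2^{2^m}$ in binary. The last tile forces all bits of the last row to be $1$. Hence solutions exist, and each has at least $2^{2^m}$ rows. Apply Theorems 5.3, 5.7 and 5.8, and take the complement. ∎

## 6. Primality with a hint

The lower bound relies on a huge number of factors and on very long witnesses. We now suppose that one of these objects is supplied with the input.

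First let the hint consist of the factors without their accepting states. By complementation we may again speak of parts. The maximum property then determines the best way to complete the hint.

**Theorem 6.1.** Given a DFA $\mathcal A$ and a list of transition tables with initial states, one can decide in PSPACE whether accepting states can be chosen so that the list becomes a cover of $\mathcal A$.

*Proof.* Check that every table has fewer states than the index of $\mathcal A$. For each table, compute the sets $S_b$ by reachability in its product with $\mathcal A$. Declare $b$ accepting exactly when all states in $S_b$ are accepting. By Lemma 4.4(3), this is the largest choice that gives a part, so it gives a cover if any choice does. A word of $L(\mathcal A)$ rejected by all the resulting automata can be guessed letter by letter in polynomial space. ∎

Next let the hint be a word.

**Theorem 6.2.** Deciding whether a given word is a witness for a given DFA is coNP-complete.

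*Proof.* A word fails to be a witness if the DFA rejects it or some part accepts it. A part can be guessed, and then checked in polynomial time by Lemma 4.4(3). So the problem is in coNP.

For hardness, take a CNF formula with variables $X_1,\dots,X_m$. Encode the literal that is true when $X_i=\beta$ by the word $X_i\#\beta$. Encode a clause by its literals followed by $\dagger$, and let $x$ be the concatenation of the clauses.

Consider an NFA with states $\mathsf{open}$, $\mathsf{done}$, $\mathsf{fail}$, $\mathsf{ask}_i$ and $(i,\beta)$. The state $\mathsf{open}$ is the only initial and the only accepting state. The transitions are as follows, with self-loops on all letters not listed.

- From $\mathsf{open}$, go on $X_i$ to $\mathsf{ask}_i$, and on $\dagger$ to $\mathsf{fail}$.
- From $\mathsf{ask}_i$, go on $\#$ to $(i,0)$ or $(i,1)$.
- From $(i,\beta)$, go on $\beta$ to $\mathsf{done}$, and on $1-\beta$ to $\mathsf{open}$.
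- From $\mathsf{done}$, go on $\dagger$ to $\mathsf{open}$.

The prunings correspond to the truth assignments. Starting in $\mathsf{open}$, a pruning returns to $\mathsf{open}$ after a clause if its assignment satisfies the clause, and enters the sink $\mathsf{fail}$ otherwise. So $x$ escapes if and only if the formula is unsatisfiable. By Theorem 5.7(1), this holds if and only if $w_x$ is a witness for $\mathcal A_{\mathcal N}$. ∎

## 7. Discussion

Deciding whether a DFA is an intersection of smaller DFAs is EXPSPACE-complete, so the exhaustive algorithm of Kupferman and Mosheiff is optimal at the level of complexity classes. Since the unary case is in LOGSPACE [JKM20], the jump occurs between one letter and two. All our hard instances are minimal. The result therefore also holds if factors are compared with the size of the given automaton instead of its index. By complementation it holds for unions as well.

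Some questions remain. The two restrictions in Theorem 5.1 are obtained separately, because the binary encoding creates cycles. We do not know the complexity for DFAs over a fixed alphabet whose only cycles are self-loops. For binary DFAs with $n$ states, the largest possible width lies between $2^{\Omega(\sqrt n)}$, by Corollary 5.9, and $2^{O(n\log n)}$, by counting automata. Determining its order of growth is a natural next step.

## References

- **[AKL10]** B. Aminof, O. Kupferman and R. Lampert. Reasoning about online algorithms with weighted automata. *ACM Transactions on Algorithms* 6(2), 2010.
- **[BHJ26]** M. Berry, P.-C. Héam and I. Jecker. Decomposition of automata recognizing ideals. arXiv:2604.25619, 2026.
- **[Bir92]** J.-C. Birget. Intersection and union of regular languages and state complexity. *Information Processing Letters* 43(4):185–190, 1992.
- **[BRL13]** P. Barceló, J. Reutter and L. Libkin. Parameterized regular expressions and their languages. *Theoretical Computer Science* 474:21–45, 2013.
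- **[CDLV02]** D. Calvanese, G. De Giacomo, M. Lenzerini and M. Y. Vardi. Rewriting of regular expressions and regular path queries. *Journal of Computer and System Sciences* 64(3):443–465, 2002.
- **[FLOV22]** D. Fried, A. Legay, J. Ouaknine and M. Y. Vardi. Sequential relational decomposition. *Logical Methods in Computer Science* 18(1), article 37, 2022.
- **[HS66]** J. Hartmanis and R. E. Stearns. *Algebraic Structure Theory of Sequential Machines*. Prentice-Hall, 1966.
- **[JKM20]** I. Jecker, O. Kupferman and N. Mazzocchi. Unary prime languages. In *MFCS*, 2020.
- **[JMW21]** I. Jecker, N. Mazzocchi and P. Wolf. Decomposing permutation automata. In *CONCUR*, 2021.
- **[KM15]** O. Kupferman and J. Mosheiff. Prime languages. *Information and Computation* 240:90–107, 2015.
- **[Spe23]** D. A. Spenner. Decomposing finite languages. In *MFCS*, 2023.
- **[Spe26]** D. A. Spenner. Deciding DFA-primality is NP-hard. Preprint, 2026.
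- **[vEB97]** P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, pages 331–363. Marcel Dekker, 1997.
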